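\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\alg}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\title[An Elementary Proof of the Faber--Voloch Theorem]{An Elementary Proof of the Faber--Voloch Theorem \\
on Newton's Method over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apply Newton's method to a polynomial over a number field $K$, starting from a point of $K$ with infinite orbit. Faber and Voloch determined which roots occur as the $v$-adic limit of the iteration for infinitely many places $v$, and proved that the iteration diverges at infinitely many places. Earlier proofs rely on Diophantine approximation or on a theorem about integral points in orbits. We give a short proof of the full result whose only finiteness input is that the integers of $K$ form a lattice.
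\end{abstract}

\maketitle

\section{Introduction}

Newton's method searches for a root of a polynomial $f$ by iterating the rational function
\[
	N(t) = t - \frac{f(t)}{f'(t)}.
\]
When $f$ and the initial guess $x_0$ are defined over a number field $K$, so are all of the approximations $x_{n+1} = N(x_n)$. The same sequence can then be tested for convergence in every completion $K_v$. How often does it find a root?

Silverman and Voloch \cite[Rem.~10]{SV} showed that it fails at infinitely many places, and asked if it also succeeds at infinitely many. Faber and Voloch \cite{FV} settled the question by means of a theorem on primitive prime factors in orbits, which rests on Roth's theorem \cite{IS} or on the Thue--Mahler theorem \cite{FG}. For squarefree $f$, Faber and Towsley \cite{FT} later replaced this ingredient with a theorem of Towsley \cite{To} on integral points in orbits, proved by Runge's method. The purpose of this note is to show that none of these results is needed.

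We first fix some terminology. The sequence $(x_n)$ \textbf{diverges} at a place $v$ if it has no limit in $\PP^1(K_v)$. Let $\CC_v$ be a completed algebraic closure of $K_v$. The sequence \textbf{converges to $\alpha \in \alg{K}$ at $v$} if it tends to the image of $\alpha$ under some $K$-embedding $\alg{K} \hookrightarrow \CC_v$.\footnote{In \cite{FV} one embedding is fixed for each $v$, and the proof begins by passing to a splitting field of $f$; this amounts to the convention used here. Some such convention is needed when $\alpha \notin K$, as one could otherwise choose every embedding so that $\alpha$ misses the limit.} Following \cite{FV}, we call a root of $f$ \textbf{exceptional} if $(x_n)$ converges to it at only finitely many places.

\begin{thm}[Main Theorem; {\cite[Thm.~1.1]{FV}}]
\label{Thm: Main}
Let $K$ be a number field. Suppose that $f \in K[t]$ has degree $d \geq 2$, with distinct roots $\alpha_1, \ldots, \alpha_r \in \alg{K}$ of multiplicities $m_1, \ldots, m_r$. Take $x_0 \in K$ such that the sequence given by $x_{n+1} = N(x_n)$ is not eventually periodic.
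\begin{enumerate}
	\item \label{Part: Limits}
	Let $S$ consist of the Archimedean places of $K$ and the places dividing $d!$. At each $v \notin S$, the sequence $(x_n)$ either diverges or converges to a simple root of $f$. Thus all multiple roots are exceptional.

	\item \label{Part: Convergence}
	A simple root $\alpha = \alpha_1$ is exceptional if and only if the polynomial
	\[
		E_\alpha(t) = \sum_{i > 1} m_i \prod_{j \neq 1, i} (t - \alpha_j)
	\]
	is equal to $(d-1)(t-\alpha)^{r-2}$.

	\item \label{Part: Divergence}
	There are infinitely many places of $K$ at which $(x_n)$ diverges.
\end{enumerate}
\end{thm}

The difficulty in the last two parts is to produce infinitely many primes, each dividing some $x_n - b$, for a suitable target $b$. The earlier proofs take $b$ to be periodic: the root $\alpha$ for convergence, and a point of an auxiliary cycle for divergence. The sequence may come very close to such a target at a few places, and this has to be controlled. The simplest treatment we know is Towsley's \cite[\S3]{To}. Given $s$ places, he extracts $s+1$ irreducible polynomials from a chain of iterated pre-images of $b$, shows that at most one of them can be small at each place, and turns this into a height bound.

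Our approach is to choose a target that is not approached at any place, so that there is nothing to estimate. For Part~\eqref{Part: Convergence} we take a point $\beta \neq \alpha$ with $N(\beta) = \alpha$. A simple root is attracting at \emph{every} place, so an orbit that comes near $\beta$ is captured by $\alpha$ and never returns. For Part~\eqref{Part: Divergence} we pass to a subsequence, and the target is one of the terms $x_i$ themselves. No heights, iterated pre-images or auxiliary cycles appear.

What is new here is the observation that these two targets are not approached, and that this suffices. The other ingredients are known. Identity~\eqref{Eq: Quadratic}, its use at good primes, and the detection of divergence by a cycle modulo a prime are all in \cite{FV}. Pre-images of periodic points serve as a source of primes in \cite{IS, FG, To}. Our choice of $x_i$ uses the principle of having more points than places, which also underlies Runge's method. We do not recover the stronger result that the places of divergence have positive lower density, which uses the Chebotarev density theorem \cite{BGHKST, FT}.

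Section~\ref{Sec: Newton Map} records two computations with the Newton map, and Section~\ref{Sec: Proof} proves the theorem. Section~\ref{Sec: Remarks} indicates how much of the argument survives in positive characteristic.


\section{Fixed Points of the Newton Map}
\label{Sec: Newton Map}

Here $f$ may be any polynomial of degree $d \geq 2$ over an algebraically closed field $L$ of characteristic zero, with roots and multiplicities named as above. Both computations start from the logarithmic derivative
\begin{equation}
\label{Eq: Log derivative}
	\frac{1}{t - N(t)} = \frac{f'(t)}{f(t)} = \sum_{i=1}^r \frac{m_i}{t - \alpha_i}.
\end{equation}

\begin{prop}
\label{Prop: Fixed}
The fixed points of $N$ are $\alpha_1, \ldots, \alpha_r$ and $\infty$. The function $(N(t) - \alpha_i)/(t - \alpha_i)$ takes the value $1 - 1/m_i$ at $\alpha_i$, and the function $N(t)/t$ takes the value $1 - 1/d$ at $\infty$.
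\end{prop}

\begin{proof}
The finite fixed points are the poles of \eqref{Eq: Log derivative}. The same formula shows that $(t - N(t))/(t - \alpha_i)$ equals $1/m_i$ at $\alpha_i$, and that $(t - N(t))/t$ equals $1/d$ at $\infty$. This gives the stated values. Since $1 - 1/d \neq 0$, the point $\infty$ is fixed.
\end{proof}

Now let $\alpha = \alpha_1$ be a simple root, so that $r \geq 2$. Put $G(t) = \prod_{i>1}(t - \alpha_i)$ and $D(t) = G(t) + (t-\alpha)E_\alpha(t)$. The sum in \eqref{Eq: Log derivative} is $1/(t-\alpha) + E_\alpha/G = D/\big((t-\alpha)G\big)$. Solving for $N$ gives
\begin{equation}
\label{Eq: Quadratic}
	N(t) - \alpha = (t - \alpha)^2\, \frac{E_\alpha(t)}{D(t)}, \qquad \text{where } D(\alpha) = G(\alpha) \neq 0.
\end{equation}

\begin{prop}
\label{Prop: Dichotomy}
If $E_\alpha(t) = (d-1)(t-\alpha)^{r-2}$, then $1/(N(t) - \alpha)$ is a polynomial in $1/(t-\alpha)$. Otherwise there is an element $\beta \neq \alpha$ of $L$ with $N(\beta) = \alpha$.
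\end{prop}

\begin{proof}
In the first case $1/(N(t) - \alpha) = D(t)/\big((d-1)(t-\alpha)^r\big)$. As $\deg(D) < r$, it is enough to expand $D$ in powers of $t - \alpha$. In the second case $E_\alpha$ has a root $\beta \neq \alpha$, because its leading term is $(d-1)t^{r-2}$. For $i > 1$ we have $E_\alpha(\alpha_i) = m_i \prod_{j \neq 1,i}(\alpha_i - \alpha_j) \neq 0$, so $\beta \neq \alpha_i$. Hence $D(\beta) = G(\beta) \neq 0$, and $N(\beta) = \alpha$ by \eqref{Eq: Quadratic}.
\end{proof}


\section{Proof of the Main Theorem}
\label{Sec: Proof}

We keep the notation and hypotheses of Theorem~\ref{Thm: Main}. The terms $x_n$ are pairwise distinct, so none of them is a fixed point of $N$. In particular, none is $\infty$.

The phrase ``almost all $v$'' refers to all but finitely many non-Archimedean places. For a non-Archimedean place $v$, we write $x \equiv y \pmod v$ if $x, y \in \PP^1(K)$ have the same reduction in the projective line over the residue field. This holds whenever $|x - y|_v < 1$, and the converse is true if $y$ is $v$-integral. For almost all $v$,
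\begin{equation}
\label{Eq: Good reduction}
	x \equiv y \pmod v \quad \Longrightarrow \quad N(x) \equiv N(y) \pmod v.
\end{equation}
Indeed, write $N$ as a pair of coprime binary forms. If their coefficients are $v$-integral and their resultant is a $v$-adic unit, then the reduced forms have no common zero, and so they compute the reduction of $N(x)$ from that of $x$.

All of our primes will come from the following form of the discreteness of $K$ in its ring of adeles.

\begin{lem}
\label{Lem: Primes}
Let $b \in K$, and let $(y_k)$ be an infinite sequence of distinct elements of $K \smallsetminus \{b\}$. Suppose that there is no place of $K$ at which a subsequence of $(y_k)$ tends to $b$. Then there are infinitely many places $v$ such that $y_k \equiv b \pmod v$ for some $k$.
\end{lem}

\begin{proof}
By hypothesis, the sequence $z_k = 1/(y_k - b)$ is bounded at each place. If the conclusion fails, then for almost all $v$ every $z_k$ is $v$-integral. So a single positive integer $M$ clears all denominators: $M z_k$ lies in the ring of integers $\OO_K$ for every $k$. These infinitely many integers are bounded at each Archimedean place, which is impossible because $\OO_K$ is a lattice in $K \otimes_\QQ \RR$.
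\end{proof}

\begin{proof}[Proof of Part~\eqref{Part: Limits}]
Suppose that $v \notin S$ and that $x_n \to \gamma$ in $\PP^1(K_v)$. By continuity, $\gamma$ is a fixed point of $N$. If it is not a simple root, then by Proposition~\ref{Prop: Fixed} it is either a root of multiplicity $m \geq 2$ or the point $\infty$. For large $n$, put $u_n = x_n - \gamma$ in the first case and $u_n = 1/x_n$ in the second. Then $u_n \neq 0$ and $u_n \to 0$. By the same proposition, $u_{n+1}/u_n$ tends to $(m-1)/m$ or to $d/(d-1)$. Both are $v$-adic units, so $|u_n|_v$ is eventually constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Part~\eqref{Part: Convergence}]
A place of $K$ has at least one and at most finitely many extensions to a larger number field, so enlarging $K$ does not affect whether $\alpha$ is exceptional. We may therefore assume that $K$ contains the roots of $f$ and, in the second case of Proposition~\ref{Prop: Dichotomy}, the point $\beta$.

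Suppose first that $E_\alpha(t) = (d-1)(t-\alpha)^{r-2}$. By that proposition, the numbers $w_n = 1/(x_n - \alpha)$ satisfy $w_{n+1} = Q(w_n)$ for some $Q \in K[t]$. For almost all $v$, the number $w_0$ and the coefficients of $Q$ are $v$-integral. Then so is every $w_n$, which means that $|x_n - \alpha|_v \geq 1$ for all $n$. Hence $\alpha$ is exceptional.

Otherwise we have $\beta \neq \alpha$ with $N(\beta) = \alpha$. Since $D(\alpha) \neq 0$, the function $E_\alpha/D$ is bounded near $\alpha$ at every place $v$, Archimedean or not. So we may choose $\eps_v > 0$ such that $|E_\alpha(x)/D(x)|_v \leq 1/\eps_v$ whenever $|x - \alpha|_v < \eps_v$. We can and do take $\eps_v = 1$ for almost all $v$, namely those at which $\alpha$ and the coefficients of $E_\alpha$ and $D$ are integral and $D(\alpha)$ is a unit. By \eqref{Eq: Quadratic}, the quantities $e_n = |x_n - \alpha|_v / \eps_v$ satisfy $e_{n+1} \leq e_n^2$ as soon as $e_n < 1$. Thus at every place $v$,
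\begin{equation}
\label{Eq: Capture}
	|x_n - \alpha|_v < \eps_v \ \text{ for some } n \quad \Longrightarrow \quad (x_n) \text{ converges to $\alpha$ at $v$}.
\end{equation}

No term $x_n$ equals $\beta$, since $x_{n+1} \neq \alpha$. Nor can a subsequence $(x_{n_k})$ tend to $\beta$ at any place. If it did, then $x_{n_k + 1} \to N(\beta) = \alpha$, and \eqref{Eq: Capture} would force the whole sequence to tend to $\alpha \neq \beta$.

Lemma~\ref{Lem: Primes} now supplies infinitely many places $v$ such that $x_n \equiv \beta \pmod v$ for some $n$. For all but finitely many of them, \eqref{Eq: Good reduction} gives $|x_{n+1} - \alpha|_v < 1 = \eps_v$, and so $(x_n)$ converges to $\alpha$ by \eqref{Eq: Capture}. Hence $\alpha$ is not exceptional.
\end{proof}

\begin{proof}[Proof of Part~\eqref{Part: Divergence}]
Suppose that the set $T$ of places of divergence is finite. Each $\PP^1(K_v)$ is compact, so some subsequence $(y_k)$ of $(x_n)$ converges at every $v \in T$. Choose a term $x_i$ different from these finitely many limits. At a place outside $T$, the whole sequence tends to a fixed point of $N$, and this limit also differs from $x_i$. So at every place, $(y_k)$ converges to a point other than $x_i$.

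Delete any of $x_0, \ldots, x_i$ that occur in $(y_k)$, and apply Lemma~\ref{Lem: Primes} with $b = x_i$. We obtain infinitely many places $v$ such that
\[
	x_{i+q} \equiv x_i \pmod v \quad \text{for some } q \geq 1 \text{ depending on } v.
\]
Among them, choose one such that $v \notin T$, property \eqref{Eq: Good reduction} holds, and $x_{i+1} \not\equiv x_i \pmod v$. Each of these conditions excludes only finitely many places. By \eqref{Eq: Good reduction} we have $x_{n+q} \equiv x_n \pmod v$ for all $n \geq i$. The sequence therefore visits each of the distinct residue classes of $x_i$ and $x_{i+1}$ infinitely often. But it converges at $v$, so it is eventually constant modulo $v$. This contradiction finishes the proof.
\end{proof}


\section{Remarks on Function Fields}
\label{Sec: Remarks}

Lemma~\ref{Lem: Primes} remains true when $K$ is a finite extension of $\FF_p(X)$. If its conclusion failed, the elements $z_k$ would all lie in one Riemann--Roch space, which is a finite set.

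The proof of Part~\eqref{Part: Divergence} uses only that lemma, property \eqref{Eq: Good reduction}, the continuity of $N$, and the compactness of $\PP^1(K_v)$. It therefore shows that an infinite orbit of any rational function over any global field diverges at infinitely many places. (If the orbit passes through $\infty$, first discard an initial segment.) For maps of degree at least~2 this goes back to \cite{SV}, where isotrivial and purely inseparable maps are treated separately.

Identity~\eqref{Eq: Quadratic} also holds in every characteristic. So if $f$ splits over a global field $K$, and a simple root $\alpha$ has a pre-image $\beta \neq \alpha$ in $K$, then the proof of Part~\eqref{Part: Convergence} still gives infinitely many places of convergence to $\alpha$. On the other hand, Propositions~\ref{Prop: Fixed} and~\ref{Prop: Dichotomy} use that $d$, $d-1$ and the $m_i$ are nonzero in $K$, and the criterion in terms of $E_\alpha$ can fail in characteristic~$p$ \cite[\S5]{FV}. The correct statement for squarefree polynomials in that setting is given in \cite{FT}.


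\end{document}
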